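\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{conj}{Conjecture}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}

\title{On the non-persistence of identity cycles:\\ Anosov's conjecture with a bounded loss of degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every identity cycle of every polynomial foliation by curves of degree $n\ge2$ on $\C^k$ is destroyed by an arbitrarily small perturbation of degree $n+1$. Degree $n$ suffices if $n\ge3$ and the hyperplane at infinity is not invariant. After a perturbation of degree $n+k$ the leaves look like discs and cylinders up to any prescribed scale, as Anosov's conjecture predicts. The proofs rest on the algebraic independence of the Taylor coefficients of the first Poincar\'e--Pontryagin--Melnikov functions of a perturbation with a moving pole.
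\end{abstract}

\section{Introduction}

Let $\A_n$ be the space of polynomial vector fields of degree at most $n$ on $\C^k$, where $n,k\ge2$. The non-constant complex orbits of $X\in\A_n$ are the leaves of a foliation. A non-contractible loop in a leaf represents an \emph{identity cycle} if its holonomy is the identity germ. We are concerned with the following problem, which goes back to Petrovskii and Landis \cite{PL}.

\begin{conj}\label{c1}
A generic $X\in\A_n$ has no identity cycles.
\end{conj}

It is a part of a conjecture of Anosov, see \cite{GMN,DS}.

\begin{conj}\label{c2}
For generic $X\in\A_n$, countably many leaves are topological cylinders and all the others are topological discs.
\end{conj}

Both conjectures are open, and three kinds of partial results are known. The first concerns Hamiltonian foliations of $\C^2$. Ilyashenko and Pyartli \cite{IP} destroyed their identity cycles within $\A_n$ for $n>2$. Gavrilov, Movasati and Nakai \cite{GMN} studied the leading term of the perturbed holonomy by means of iterated integrals, and asked whether an identity cycle of an arbitrary foliation can be destroyed. Secondly, the projective form of Conjecture~\ref{c2} holds near the Jouanolou foliations of $\PP^2$, by Alvarez and Deroin \cite{AD} in degree two and by Gehlawat \cite{Ge} in every degree. Thirdly, Firsova \cite{F1,F2} proved the analogue of Conjecture~\ref{c2} for analytic foliations of Stein manifolds. Her perturbations come from approximation theorems, which give no bound on the degree that is independent of the cycle.

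We obtain such a bound for all foliations, all cycles and all dimensions. Every identity cycle of every $X\in\A_n$ is destroyed by an arbitrarily small perturbation in $\A_{n+1}$. If the hyperplane at infinity is not invariant and $n\ge3$, the perturbation can be taken in $\A_n$, which answers the question of \cite{GMN} for these foliations (Theorem~\ref{identity}). Next, fix a compact set without singular points and a bound on the length of loops. After a small perturbation in $\A_{n+k}$, only finitely many leaves carry non-contractible loops within these bounds, and two such loops with a common base point generate a cyclic group (Theorem~\ref{scale}). This is Conjecture~\ref{c2} at each finite scale, at the price of $k$ degrees. We do not prove the conjectures themselves: the degree grows, so the construction cannot be iterated in a Baire category argument.

Our approach uses the family
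\begin{equation}\label{family}
X_{c,\eps}=\ell_cX+\eps Y_c,\qquad \ell_c=1-\sum_{i=1}^kc_ix_i,\qquad Y_c=c_2\partial_{x_1}-c_1\partial_{x_2}.
\end{equation}
For a plane foliation $\omega=0$ this is the logarithmic perturbation $\omega\pm\eps\,d\ell_c/\ell_c=0$. At $\eps=0$ the foliation does not depend on $c$. We can therefore move the hyperplane $\ell_c=0$ far away without meeting the difficult problem of continuing a cycle through a family of foliations. Write the perturbed holonomy along a loop $\gamma$ as
$$
h_\gamma^{c,\eps}(s)=h_\gamma\bigl(s+\eps M_\gamma(s,c)+O(\eps^2)\bigr),
$$
so that $M_\gamma$ is the first Poincar\'e--Pontryagin--Melnikov function. It is an integral of Cauchy type, like those used by Wermer \cite{We} to study curves in $\C^k$.

For almost every $X$, the Taylor coefficients in $s$ of the functions $M_\gamma$, where $\gamma$ runs through free generators of the fundamental group of a leaf, turn out to be algebraically independent functions of $c$. The only exceptions come from the multipliers of separatrices (Theorem~\ref{indep}). If the perturbed holonomy maps satisfied a relation, its term of lowest degree would give a polynomial relation among these coefficients. In this way the first order controls all cycles, however deep they lie in the lower central series.

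In \S\ref{s2} we study how the hyperplane sections of a leaf move. In \S\ref{s3}, which does not involve perturbations, we prove that they are Zariski dense in the bundles of transverse jets. The independence theorem is proved in \S\ref{s4} and applied to cycles in \S\ref{s5}.

\section{Hyperplane sections of a leaf}\label{s2}

Let $\B_d$ be the space of fields $X'+g\sum x_i\partial_{x_i}$, where $X'\in\A_d$ and $g$ is homogeneous of degree $d$. Thus
$$
\A_d\subset\B_d\subset\A_{d+1}.
$$
The space $\B_d$ is identified with $H^0(\PP^k,T\PP^k(d-1))$, and $\A_d$ consists of its elements tangent to the hyperplane at infinity. We always assume $d\ge2$.

\begin{defi}
A field $X\in\B_d$ is \emph{admissible} if its foliation of $\PP^k$ has the following properties.
\begin{description}
\item[A1] All singular points lie in $\C^k$. Near each of them $X$ is analytically conjugate to $\sum\lambda_iz_i\partial_{z_i}$, with $\lambda_1,\dots,\lambda_k$ linearly independent over $\Q$.
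\item[A2] Every leaf is Zariski dense in $\PP^k$.
\end{description}
\end{defi}

At a singular point as in A1, germs of meromorphic first integrals are constant. The only invariant germs of curves are the $k$ axes, called separatrices.

\begin{lem}\label{adm}
Almost every $X\in\B_d$ is admissible.
\end{lem}

\begin{proof}
The pairs $(X,a)$ with $X(a)=0$ form a vector bundle over $\PP^k$ whose total space has the dimension of $\B_d$. The linear part of $X$ at $a$ is arbitrary. By Siegel's linearization theorem the pairs violating A1 have measure zero, and so does their projection to $\B_d$.

The fields with an invariant proper subvariety of positive dimension form a countable union of constructible sets, one for each Hilbert polynomial. Loray and Rebelo \cite{LR} constructed, for all $k,d\ge2$, a non-empty open set of foliations with finitely many singular points and with all leaves dense. Hence these constructible sets have measure zero. See also \cite{CP}.
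\end{proof}

Until the end of \S\ref{s4}, $X$ is admissible, $L$ is a leaf in $\PP^k$ with its intrinsic topology, and $o\in L\cap\C^k$. Let $H_c\subset\PP^k$ be the hyperplane $\ell_c=0$, so that $H_0$ is the hyperplane at infinity. The points of the discrete set $L\cap H_c$ are called \emph{punctures}. Put
\begin{align*}
\Lambda&=\{c\in\C^k: H_c\text{ contains neither $o$ nor a singular point}\},\\
\Delta&=\{c\in\C^k: H_c\text{ is tangent to $L$ at some point}\}.
\end{align*}
The set $\Lambda$ is Zariski open and contains $0$. The set $\Delta$ may be dense, but it is a countable union of complex submanifolds of positive codimension. A connected open subset of $L$ is \emph{thick} if it contains infinitely many punctures for every $c\in\Lambda$.

\begin{lem}\label{ends}
Every compact subset of $L\cap\C^k$ lies in the interior of a compact connected subsurface $S\subset L\cap\C^k$ such that each component of $L\setminus S$ is
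\begin{description}
\item[(a)] thick, or
\item[(b)] a disc containing a point of $H_0$, or
\item[(c)] a small punctured disc on a separatrix, centered at the singular point.
\end{description}
At least one component is thick.
\end{lem}

\begin{proof}
Start with any compact connected subsurface of $L\cap\C^k$ containing the given set in its interior. Let $E$ be one of the finitely many components of its complement in $L$. The limits in $\PP^k$ of sequences in $E$ which leave every compact subset of $L$ form a compact invariant set.

Suppose that this set contains a leaf, and let $c\in\Lambda$. The closure of that leaf meets $H_c$. Otherwise it would be a bounded orbit of a polynomial field on $\PP^k\setminus H_c$, contrary to Liouville's theorem. So $E$ accumulates at a regular point $q\in H_c$. By A2 the plaque through $q$ is not contained in $H_c$, so all nearby plaques meet $H_c$. Hence $E$ is thick.

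In the other case $E$ accumulates only at singular points. By the Remmert--Stein theorem it is then a compact bordered surface with finitely many points removed, and its ends are separatrices. Add $E$ to the subsurface, except for small discs around these ends and around the points of $E\cap H_0$. If no component were thick, the closure of $L$ would be an algebraic curve, contrary to A2.
\end{proof}

A path in $\Lambda\setminus\Delta$ is called \emph{good}. The next lemma is Painlev\'e's classical argument.

\begin{lem}\label{strands}
Let $c:[0,1]\to\Lambda$ be a path with $c(t)\notin\Delta$ for $t<1$. Every point of $L\cap H_{c(0)}$ extends uniquely to a path $x(t)\in L\cap H_{c(t)}$, $0\le t\le1$, called a strand. Only finitely many strands meet a given compact subset of $L$.
\end{lem}

\begin{proof}
The implicit function theorem gives local existence and uniqueness for $t<1$. Suppose that $x(t)$ is defined for $t<t_*$, and let $q\in H_{c(t_*)}$ be a cluster point in $\PP^k$. It is a regular point. Choose a flow box around $q$ whose central plaque meets $H_{c(t_*)}$ only at $q$, and such that $H_{c(t)}$ misses the boundaries of all its plaques for $t$ near $t_*$. Once $x(t)$ enters the box at such a time, it stays in one plaque. This must be the plaque of $q$, and $x(t)\to q$ in $L$.

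For compact $C\subset L$ the set $\{(x,t):x\in C\cap H_{c(t)}\}$ is compact. Near each of its points the number of strands is at most the intersection multiplicity. This proves the last assertion.
\end{proof}

\begin{prop}\label{swap}
Let $c\in\Lambda\setminus\Delta$, let $p\ne p'$ be punctures, let $\alpha$ be a path from $p$ to $p'$ in $L^\circ=L\setminus\{o\}$, and let $C\subset L$ be compact. There is a good loop based at $c$ with two properties. Its strands from $p$ and $p'$ are homotopic in $L^\circ$ to $\alpha$ and $\alpha^{-1}$. Every other strand which meets $C$ is closed and null-homotopic in $L^\circ$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of $(x,x',c')\in L^\circ\times L^\circ\times\C^k$ such that $H_{c'}$ contains the chord $xx'$, which means the tangent line if $x=x'$. It is a bundle of affine spaces of dimension $k-2$ over the set of pairs whose chord misses the origin. Since $L$ is not a line, the excluded pairs form a proper analytic subset which does not contain the diagonal. Thus $\mathcal W$ is a connected manifold. Its projection to $\C^k$ is a local isomorphism at $(p,p',c)$. Hence the preimage of $\Delta\cup(\C^k\setminus\Lambda)$ is a countable union of submanifolds of real codimension at least two.

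Choose a generic point $(x_*,x_*,c_*)$ over the diagonal. Then $c_*\in\Lambda$, and $H_{c_*}$ has contact of order two with $L$ at $x_*$. It is tangent to $L$ nowhere else, because by projective biduality distinct germs of curves have distinct germs of dual hypersurfaces. By general position, we can join $(p,p',c)$ to this point by a path $(x(t),x'(t),c(t))$ in $\mathcal W$ such that $c(t)\in\Lambda\setminus\Delta$ for $t<1$, and $x(\cdot)$ followed by the reverse of $x'(\cdot)$ is homotopic to $\alpha$.

Consider $x_*$, the points of $C\cap H_{c_*}$, and the endpoints of the strands which meet $C$. This is a finite set by Lemma~\ref{strands}. Surround its points by small disjoint discs in $L^\circ$. For $c'$ near $c_*$ the disc around $x_*$ contains two punctures, every other disc contains one, and all punctures in $C$ lie in these discs. Now follow $c(t)$ until $t$ is close to $1$, describe a small good loop which exchanges the two punctures near $x_*$, and return along $c(t)$. This loop has the required properties.
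\end{proof}

\section{The density theorem}\label{s3}

Let $T$ be a transversal at $o$, with coordinate $s\in\C^{k-1}$ vanishing at $o$. Let $(\tilde L,\tilde o)$ be the universal cover of $(L,o)$. The local first integral equal to $s$ on $T$ can be continued along paths in $L$. For each $\tilde x\in\tilde L$ over $x$, this gives a germ
$$
\varphi_{\tilde x}:(\PP^k,x)\to(\C^{k-1},0).
$$
Let $G_m$ be the group of $m$-jets of automorphisms of $(\C^{k-1},0)$. It is Zariski open in some $\C^\nu$. Suppose that $x\in\C^k$ and that the first component $X_1$ of $X$ does not vanish at $x$. Restrict $\varphi_{\tilde x}$ to the hyperplane $x_1=\mathrm{const}$, with the coordinates $x_2,\dots,x_k$ centered at $x$, and let $g(\tilde x)\in G_m$ be the resulting jet. The map $g$ is meromorphic on $\tilde L$, so we get a holomorphic curve
$$
\Psi:\tilde L\to\PP^k\times\PP^\nu,\qquad\Psi(\tilde x)=(x,g(\tilde x)).
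$$

\begin{theo}\label{density}
Let $E\subset L$ be thick, let $\tilde E$ be a component of its preimage in $\tilde L$, and let $B\subset\Lambda$ be a ball. Let $F_c$ be a polynomial of fixed bidegree on $\PP^k\times\PP^\nu$, depending holomorphically on $c\in B$. Suppose that $F_c(\Psi(\tilde p))=0$ whenever $c\in B$ and $\tilde p\in\tilde E$ lies over $H_c$. Then $F_c$ vanishes on $H_c\times\PP^\nu$ for every $c\in B$.
\end{theo}

We first prove an auxiliary result. It says that the transverse Galois groupoid of the foliation, in the sense of Malgrange \cite{Ma}, is as large as possible. The use of a non-resonant singular point and its separatrices follows Pereira \cite{Pe}, who treated the conormal bundle.

\begin{theo}\label{galois}
For every $m$, the curve $\Psi(\tilde L)$ is Zariski dense in $\PP^k\times\PP^\nu$.
\end{theo}

\begin{proof}
We may assume $m\ge3$. Let $P=\C^k\setminus\{X=0\}$. Let $\R\to P$ be the bundle whose fiber at $q$ consists of the $m$-jets of submersive first integrals $(\C^k,q)\to(\C^{k-1},0)$. It is an algebraic principal $G_m$-bundle, to which $X$ lifts equivariantly. Over $\{X_1\ne0\}$ it is trivial, and $\Psi$ parametrizes a lifted leaf.

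Let $Z\subset\R$ be a minimal non-empty invariant Zariski closed set. It suffices to prove that $Z=\R$. The image of $Z$ in $P$ is constructible and is a union of leaves. By A2 it contains a Zariski open set, so it meets every leaf and equals $P$. By minimality, two translates of $Z$ under $G_m$ are equal or disjoint. Therefore each fiber $Z_q$ is one orbit of $\Gamma=\{g:gZ=Z\}$, and $Z$ is given by a regular section $\sigma$ of $\Gamma\backslash\R$. We must show that $\Gamma=G_m$.

Take linearizing coordinates $z$ at a singular point, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_k)$. Put $V=\C^k/\C\lambda\cong\C^{k-1}$, and let $e_j\in V$ be the images of the basis vectors. At a point $q$ with all $z_j(q)\ne0$ we have the first integral
$$
y=\bigl(\log(z_j/z_j(q))\bigr)_j \bmod\C\lambda.
$$
Its jets give a trivialization of $\R$ which is invariant under diagonal linear maps and is meromorphic along the coordinate hyperplanes. In it $\sigma$ becomes a meromorphic first integral with values in the quasi-projective variety $\Gamma\backslash G_m$. By Levi's theorem it extends to the singular point, so it is constant. Hence $Z$ is locally invariant under diagonal linear maps. Moreover, the group of jets of changes of the coordinate $y$ which preserve $Z_q$ does not depend on $q$. This group is conjugate to $\Gamma$. Let $\mathfrak h$ be its Lie algebra.

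Near a regular point of the $i$-th axis, the functions $w_j=z_jz_i^{-\lambda_j/\lambda_i}$, $j\ne i$, are transverse coordinates. Trivialize $\R$ there by the jets of $w-w(q)$. Then $\sigma$ is a holomorphic function of $w$, and
$$
\sigma(\tau w)=\sigma(w)\tau^{-1}
$$
for diagonal $\tau$ near the identity. Replacing $Z$ by a translate, which does not change $\mathfrak h$, we may suppose that $\sigma(0)$ is the trivial coset. Then $\Gamma$ contains the diagonal matrices, so its Lie algebra is graded by degree. Write $\sigma(w)=\Gamma\exp v(w)$, with $v$ in a graded complement and $v(0)=0$. For scalar $\tau$, the component of $v$ of degree $j\ge1$ satisfies $v_j(\tau w)=\tau^{1-j}v_j(w)$. Since $v$ is holomorphic, $v=0$. So $Z_q=\Gamma\circ(w-w(q))$, and $Z_q$ is preserved by the fields $(w_j-w_j(q))\partial_{w_j}$. In the coordinate $y$ this reads
$$
A_{ij}:=(1-e^{-\alpha_{ij}(y)})\,e_j\in\mathfrak h,\qquad \alpha_{ij}(y)=y_j-\frac{\lambda_j}{\lambda_i}y_i,\qquad i\ne j.
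$$

It remains to see that these fields generate the Lie algebra of $G_m$. Let $\mathfrak v_j$ be the space of homogeneous fields of degree $j$ on $V$. Let $\mathfrak h_j\subset\mathfrak v_j$ consist of the terms of degree $j$ of those elements of $\mathfrak h$ which vanish to order at least $j$. For fixed $j$ the forms $\alpha_{ij}$ are a basis of $V^*$, and the $e_j$ span $V$. Hence $\mathfrak h_1=\mathfrak{gl}(V)$.

Suppose $k=2$. In the coordinate $t=\alpha_{12}$ our two fields are $a=(1-e^{-t})\partial_t$ and $b=\kappa^{-1}(1-e^{-\kappa t})\partial_t$, where $\kappa=-\lambda_1/\lambda_2\ne\pm1$. We have
$$
a-b=\tfrac12(\kappa-1)t^2\partial_t+\cdots,\qquad [a,a-b]-(a-b)=\tfrac16(1-\kappa^2)t^3\partial_t+\cdots.
$$
So $\mathfrak h_2=\mathfrak v_2$ and $\mathfrak h_3=\mathfrak v_3$.

Suppose $k\ge3$. Each $\mathfrak h_j$ is a $\mathfrak{gl}(V)$-submodule of $\mathfrak v_j$. The latter is the sum of two non-isomorphic irreducible modules: the divergence-free fields and the multiples of the Euler field. An element lying in neither of them generates $\mathfrak v_j$. The field $\sum_jA_{1j}-\sum_jA_{2j}$ has zero linear part, and its quadratic part is proportional to
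$$
Q=\sum_{j\ne1}\alpha_{1j}^2e_j-\sum_{j\ne2}\alpha_{2j}^2e_j.
$$
Its divergence $2(\sum\lambda_j)(y_2/\lambda_2-y_1/\lambda_1)$ is not zero. The vector $Q(e_1)+e_1=\sum_{j\ne1}(\lambda_j/\lambda_1)^2e_j$ is not proportional to $e_1=-\sum_{j\ne1}(\lambda_j/\lambda_1)e_j$, because $\lambda_2\ne\lambda_3$. Thus $\mathfrak h_2=\mathfrak v_2$. In linear coordinates $t_1,t_2,\dots$ on $V$, the bracket
$$
[t_1^2\partial_{t_2},t_1t_2\partial_{t_1}]=t_1^3\partial_{t_1}-2t_1^2t_2\partial_{t_2}
$$
shows in the same way that $\mathfrak h_3=\mathfrak v_3$.

In both cases the identity $[t_1^2\partial_{t_1},t_1^j\partial_{t_1}]=(j-2)t_1^{j+1}\partial_{t_1}$ gives $\mathfrak h_j=\mathfrak v_j$ for all $j\le m$, by induction. Since $G_m$ is connected, $\Gamma=G_m$.
\end{proof}

We pass to hyperplane sections by a count of sections familiar from algebraicity criteria for leaves \cite{Bo,BM}.

\begin{proof}[Proof of Theorem \ref{density}]
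The union $\Omega$ of the $H_c$, $c\in B$, is open and connected. Put
$$
A=\{(x,g)\in\Omega\times\PP^\nu:\ F_c(x,g)=0\text{ for all $c\in B$ with $x\in H_c$}\}.
$$
The set $\{c\in B:x\in H_c\}$ is convex. So it is enough to impose the equations on a small open part of it, which can be parametrized holomorphically in $x$. Hence $A$ is a closed analytic set. By hypothesis it contains the part of $\Psi(\tilde E)$ lying over $\Omega$. We must show that $A=\Omega\times\PP^\nu$.

Only finitely many irreducible components of $A$ meet $H_c\times\PP^\nu$ for $c$ near the center of $B$. Resolve their singularities. By Sard's theorem we can choose such a $c$ for which $H_c$ pulls back to a smooth divisor on each resolution. Since $E$ is thick, one component $A'$ contains germs of the curve $\Psi$ over infinitely many points of $H_c$. Let $\hat A$ be its resolution and let $a=\dim A'$. Some component $W$ of the divisor on $\hat A$ has infinite image in $\PP^k$. It is a projective manifold of dimension $a-1$, on which $\mathcal O(1,0)$ is globally generated and non-trivial.

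By Theorem~\ref{galois} every germ of $\Psi$ is Zariski dense. So the polynomials of bidegree $(D,D)$ restrict injectively to $\hat A$. Filter them by their order of vanishing along $W$. The $j$-th quotient embeds in $H^0(W,\mathcal O(D-j,D))$. This space is zero when $j$ exceeds a constant times $D$, since the bundle then has negative degree. For every $j$ its dimension is at most $h^0(W,\mathcal O(D,D))=O(D^{a-1})$. Thus the space of polynomials has dimension $O(D^a)$, which forces $a=k+\nu$.
\end{proof}

\section{Monodromy and Poincar\'e--Pontryagin--Melnikov functions}\label{s4}

Let $\J$ be the space of formal vector fields at $0\in T$. Let $\gamma$ be a loop in $L\cap\C^k$ based at $o$, and let $\delta$ be its lift to $\tilde L$ starting at $\tilde o$. Take $c$ small, so that $H_c$ misses $\gamma$. Along an orbit of $X+\eps Y_c/\ell_c$ we have $\dot\varphi=\eps\,d\varphi(Y_c)/\ell_c$. Hence
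\begin{equation}\label{melnikov}
M_\gamma(s,c)=\int_{\delta_s}\frac{d\varphi(Y_c)}{\ell_c}\,dt,
\end{equation}
where $dt(X)=1$ and $\delta_s$ is the lift of $\delta$ to the nearby leaf $\varphi=s$, with ends on $T$. We regard $M_\gamma(c)$ as an element of $\J$. As a section of $T\PP^k(d-1)$, the field $Y_c/\ell_c$ has poles only on $H_c$, and so the same holds for the integrand.

For $\tilde p\in\tilde L$ over a transverse puncture $p$, let $\rho(\tilde p,c)\in\J$ be the same integral over a small circle around $\tilde p$. The field $Y_c$ is tangent to $H_c$. Therefore, for $p\in\C^k$,
\begin{equation}\label{residue}
\rho(\tilde p,c)=2\pi i\,(\varphi_{\tilde p}|_{H_c})_*\Bigl(\frac{Y_c}{X\ell_c}\Bigr).
\end{equation}
Since $\varphi_{\gamma\tilde x}=h_\gamma^{-1}\circ\varphi_{\tilde x}$, we also have $\rho(\gamma\tilde p,c)=h_\gamma^*\rho(\tilde p,c)$.

Along a good path, a residue is continued analytically by following its strand. The continuation of the Taylor coefficients of $M_\gamma$ along a good loop based at $c$ is given by the Picard--Lefschetz type formula
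\begin{equation}\label{PL}
M_\gamma(c)\longmapsto M_\gamma(c)+\sum_\beta(\beta\cdot\delta)\,\rho(\beta(1),c).
\end{equation}
Here $\beta$ runs through the lifts of the strands to $\tilde L$, and $\beta\cdot\delta$ is the suitably oriented intersection number. The sum is finite by Lemma~\ref{strands}. To prove (\ref{PL}), cut the loop into short arcs, and on each arc replace $\delta$ by a path with the same ends which avoids the punctures. Two successive integrals differ by residues, counted with winding numbers, and these winding numbers add up to $\beta\cdot\delta$.

Take $S$ as in Lemma~\ref{ends}, with $o$ in its interior. Fix a thick component $E$ of $L\setminus S$ and one of its boundary circles. Choose standard free generators $\gamma_1,\dots,\gamma_r$ of $\pi_1(S,o)$. These are simple loops meeting only at $o$: two for each handle, and one around each of the other boundary circles. Write $h_i$, $M_i$, $\delta_i$ for the objects attached to $\gamma_i$. Call $i$ \emph{special} if $\gamma_i$ goes around a disc of type (c), and \emph{ordinary} otherwise.

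For ordinary $i$ put $\J_i=\J$ and $u_i=M_i$. For special $i$, the multipliers of $h_i$ are $\exp(\pm2\pi\sqrt{-1}\,\lambda_j/\lambda_l)$, $j\ne l$, where the separatrix is the $l$-th axis. By A1 they are multiplicatively independent, so $h_i$ is linear and diagonal in a formal coordinate. In this coordinate the kernel of $1-h_i^*$ consists of the diagonal linear fields. The other monomial fields span a complement $\J_i$, on which $1-h_i^*$ is invertible. Define $u_i(c)\in\J_i$ by requiring that $M_i-(1-h_i^*)u_i$ be a diagonal linear field. In both cases let $\mathrm{pr}_i:\J\to\J_i$ be the projection.

\begin{theo}\label{indep}
The coefficients of $u_1(c)\in\J_1,\dots,u_r(c)\in\J_r$, which are holomorphic functions of $c$ near $0$, are algebraically independent over $\C(c)$.
\end{theo}

We need the following consequence of \S\ref{s3}.

\begin{lem}\label{res}
Let $B\subset\Lambda$ be a ball, and let $\tilde E$ be a component of the preimage of $E$. Let $\Pi_c$ be a polynomial on the $m$-jets of elements of $\J$, whose coefficients are holomorphic in $c\in B$ and not all zero. Let finitely many punctures $q_j(c)$ depend holomorphically on $c\in B$. Then $\Pi_c(\rho(\tilde p,c))\ne0$ for some $c\in B\setminus\Delta$ and some $\tilde p\in\tilde E$ lying over a puncture different from all $q_j(c)$.
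\end{lem}

\begin{proof}
Define $\Psi=(x,g)$ with $(m+1)$-jets. The equation $X\varphi=0$ determines the jet of $\varphi$ rationally from $(x,g)$. By (\ref{residue}), the $m$-jet of $\rho$ is therefore a rational function of $(x,g,c)$. Substitute it in $\Pi_c$ and clear the denominators, which are powers of $X_1$, of $X\ell_c$ and of the Jacobian of $g$. After shrinking $B$, multiply the result by linear forms, holomorphic in $c$, which vanish at the $q_j(c)$ but not identically on $H_c$. Homogenizing, we get a polynomial $F_c$.

If the lemma fails, then $F_c(\Psi(\tilde p))=0$ on a dense subset of the pairs $(\tilde p,c)\in\tilde E\times B$ with $\tilde p$ over $H_c$. By continuity this holds for all such pairs, so $F_c$ vanishes on $H_c\times\PP^\nu$ by Theorem~\ref{density}. Now fix a generic $c$ and a generic $x\in H_c$. By the flow box theorem, as $g$ runs through $G_{m+1}$, the jet (\ref{residue}) runs through all $m$-jets of non-vanishing fields. Hence $\Pi_c=0$, a contradiction.
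\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that $\Pi(c;u_1(c),\dots,u_r(c))=0$ for a non-zero polynomial $\Pi$ in $c$ and in the $m$-jets of the $u_i$. For small $c$ the hyperplane $H_c$ misses $S$ and meets every component of type (a) or (b). On a small ball $B$ of such $c$, choose distinct transverse punctures $p_i(c)$, and paths from them into $E$, as follows.
\begin{itemize}
\item If $\gamma_i$ belongs to a handle, then $p_i\in E$, and the path crosses $\gamma_i$ once.
\item If $\gamma_i$ goes around a boundary circle of a component of type (a) or (b), then $p_i$ lies in that component, and the path crosses $\gamma_i$ once.
\item If $i$ is special, then $p_i\in E$. The path crosses $\gamma_i$, makes one turn around the boundary circle, and crosses $\gamma_i$ back.
\end{itemize}
Each path misses $o$ and the other generators. In the first two cases exactly one lift of the path meets $\delta_i$. In the third case a lift and its translate by $\gamma_i$ meet $\delta_i$, with opposite signs. Let $\tilde p_i$ be the initial point of this lift, and let $\tilde E_i$ be the component over $E$ in which it ends.

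Let $c\in B\setminus\Delta$. Choose $\tilde p_i'\in\tilde E_i$ over punctures $p_i'$, so that all the $p_i$ and $p_i'$ are distinct. Prolong the $i$-th path inside $E$ so that its lift ends at $\tilde p_i'$. Apply Proposition~\ref{swap} to it, with $C$ the union of $S$ and of all the chosen punctures. By (\ref{PL}), the resulting loop adds to $M_i$ the field $\pm(\rho(\tilde p_i')-\rho(\tilde p_i))$, or its image under $1-h_i^*$ if $i$ is special. It does not change $M_j$, $\rho(\tilde p_j)$ or $\rho(\tilde p_j')$ for $j\ne i$. Continuing the relation along these $r$ loops in turn, we find that the polynomial
$$
\Pi'_c(v_1,\dots,v_r)=\Pi\bigl(c;\ \bigl(u_i(c)\pm\mathrm{pr}_i(v_i-\rho(\tilde p_i,c))\bigr)_{i=1}^r\bigr)
$$
vanishes at $v_i=\rho(\tilde p_i',c)$, for all such choices.

The polynomial $\Pi'_c$ has holomorphic coefficients and is not identically zero. By Lemma~\ref{res} we can choose $c$ and $\tilde p_1'$ so that it remains non-zero after the substitution $v_1=\rho(\tilde p_1',c)$. Continue $\tilde p_1'$ holomorphically over a smaller ball, and repeat with $v_2,\dots,v_r$, each time avoiding the punctures already chosen. After $r$ steps we have a contradiction.
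\end{proof}

\begin{coro}
Suppose that $L$ contains no separatrix, which excludes only finitely many leaves. Let $\gamma$ run through a free basis of $\pi_1(L\cap\C^k,o)$. Then the Taylor coefficients of the $M_\gamma$ are algebraically independent over $\C(c)$.
\end{coro}

\begin{proof}
Take $S$ containing finitely many of these loops. We have $M_{\gamma\gamma'}=M_\gamma+h_\gamma^*M_{\gamma'}$. So the jets of the $M_\gamma$ are the image of those of the $M_i$ under a constant linear map. This map is onto, because a cocycle of a free group can take arbitrary values on a basis.
\end{proof}

We now pass from the first order to all orders. Let $(A,\mathfrak m)$ be a local Artin $\C$-algebra. A \emph{deformation} over $A$ is a tuple of maps $\hat h_i\in A[[s]]^{k-1}$ which reduce to the $h_i$ modulo $\mathfrak m$. Their constant terms are nilpotent, so they can be composed and inverted.

\begin{defi}
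A \emph{formal function} $\Phi$ assigns an element of $A$ to every deformation over $A$, compatibly with homomorphisms of algebras. When $\mathfrak m^{D+1}=0$, this element must depend only on jets of the $\hat h_i$ of an order bounded in terms of $D$.
\end{defi}

On a holomorphic family of tuples through $(h_i)$, a formal function gives a power series in the parameters.

\begin{prop}\label{transfer}
Let $\Phi$ be a formal function. Suppose that it is non-zero on some holomorphic family in which $\hat h_i$ is conjugate to $h_i$ for every special $i$. Then, for generic small $c$, it is non-zero on the family $\eps\mapsto(h_i^{c,\eps})$ of holonomy maps of (\ref{family}).
\end{prop}

\begin{proof}
Every deformation can be written uniquely as
$$
\hat h_i=h_i\circ(\id+U_i)\quad\text{or}\quad\hat h_i=(\id+U_i)^{-1}\circ h_i\circ e^{N_i}\circ(\id+U_i),
$$
for ordinary and special $i$ respectively. Here $U_i\in\mathfrak m\otimes\J_i$. The second formula is written in the linearizing coordinate, and $N_i$ is a diagonal matrix with entries in $\mathfrak m$. Existence and uniqueness follow by induction on the powers of $\mathfrak m$, because the linearization $(U_i,N_i)\mapsto(1-h_i^*)U_i+N_i$ is bijective. So $\Phi$ is a power series $\Phi(N,U)$, each homogeneous part of which is a polynomial in finitely many variables. The multipliers of $\hat h_i$ at its fixed point determine $N_i$. The hypothesis therefore implies $\Phi(0,U)\ne0$.

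For the family (\ref{family}) we have $U_i=\eps u_i(c)+O(\eps^2)$. Each singular point persists, with eigenvalues $\lambda_j(c,\eps)$, and its separatrices depend holomorphically on the parameters by the Briot--Bouquet theorem. Hence the $N_i(c,\eps)$ are, up to constants, the increments of ratios $\lambda_j(c,\eps)/\lambda_l(c,\eps)$. The eigenvalues at $\eps=0$ are simple and non-zero. By the implicit function theorem, the Taylor coefficients of the $N_i$ in $\eps$ are rational functions of $c$.

Thus $\Phi(N(c,\eps),U)$ is a power series in $(\eps,U)$ over $\C(c)$. It is non-zero, as we see by putting $\eps=0$. Let $\Phi_D(c;\eps,U)$ be its non-zero homogeneous part of lowest degree $D$. The value of $\Phi$ on our family is
$$
\eps^D\,\Phi_D(c;1,u_1(c),\dots,u_r(c))+O(\eps^{D+1}).
$$
Its first term is not identically zero, by Theorem~\ref{indep}.
\end{proof}

\section{Non-persistence of identity cycles}\label{s5}

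From now on leaves are taken in $\C^k$, and $X$ need not be admissible. The following question is raised in \cite[\S5]{GMN} for $k=2$.

\medskip
\noindent\textbf{Question:} \emph{Can every identity cycle of $X\in\A_n$ be destroyed by a small perturbation in $\A_n$?}
\medskip

A cycle is said to be \emph{destroyed} if the perturbed holonomy along it is not the identity.

\begin{theo}\label{identity}
Let $X\in\B_d$, $d\ge2$. Every identity cycle of $X$ is destroyed by fields in $\A_{d+1}$ arbitrarily close to $X$. In particular, for $X\in\A_n$, $n\ge2$, a perturbation of degree $n+1$ always suffices. If $n\ge3$ and the hyperplane at infinity is not invariant, then $X\in\B_{n-1}$ and a perturbation of degree $n$ suffices.
\end{theo}

We shall deduce this from a statement about all cycles of bounded size. Fix $R>0$ and a compact set $K\subset\C^k$ containing no zero of $X$. An \emph{$R$-loop} of a field is a non-contractible loop in one of its leaves which lies in $K$ and has length at most $R$.

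\begin{theo}\label{scale}
Let $X\in\B_d$, $d\ge2$. Arbitrarily close to $X$ there are
\begin{description}
\item[(i)] fields in $\A_{d+1}$ for which no $R$-loop is an identity cycle;
\item[(ii)] fields in $\A_{d+k-1}$ for which only finitely many leaves contain $R$-loops;
\item[(iii)] fields in $\A_{d+k}$ for which, in addition to (ii), no $R$-loop has a multiplier equal to $1$, and any two $R$-loops with the same base point generate a cyclic subgroup of the fundamental group of their leaf.
\end{description}
\end{theo}

The proof requires some preparation. A \emph{defect} of a field is either an $R$-loop $\gamma$ with a multiplier equal to $1$, or a pair of $R$-loops $\gamma,\gamma'$ with the same base point whose classes do not commute. To a defect we attach the germ $\Sigma\subset T$ at the base point defined, respectively, by
\begin{equation}\label{sigma}
h_\gamma(s)=s,\ \ \det(dh_\gamma(s)-1)=0,\qquad\text{or}\qquad h_\gamma(s)=h_{\gamma'}(s)=s.
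\end{equation}
Let $b(X)\le k-1$ be the largest dimension of these germs, with $b(X)=-1$ if there are no defects.

Suppose that $X_j\to X$ and that each $X_j$ has a defect. By the Arzel\`a--Ascoli theorem a subsequence of these defects converges uniformly to a loop, or a pair of loops, in a leaf of $X$. The limit is a defect, because a null-homotopy in a leaf of $X$ lifts to nearby leaves of nearby fields. For large $j$ the germ attached to the $j$-th defect is isomorphic to the germ, at a point tending to $0$, of the set (\ref{sigma}) written for the holonomy of $X_j$ along the limit. Hence the defects of $X$ form a compact set, and $b$ is upper semicontinuous.

Let $X$ be admissible and fix a defect. Choose $S$ containing its loops, and generators $\gamma_i$ as in \S\ref{s4}. The defect is represented by a word $w\ne1$, or by non-commuting words $w,w'$, in the free group $\pi_1(S,o)$. So the equations (\ref{sigma}) make sense for any tuple $(\hat h_i)$ near $(h_i)$. Let $\mathcal P$ be the space of tuples $U=(U_i)$ of polynomial self-maps of $\C^{k-1}$ of a sufficiently large bounded degree, and put $\psi_i=\id+U_i$. Consider the model family
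\begin{equation}\label{model}
\hat h_i=h_i\circ\psi_i\ \ (i\text{ ordinary}),\qquad\hat h_i=\psi_i^{-1}\circ h_i\circ\psi_i\ \ (i\text{ special}).
\end{equation}
The next lemma is a transversality argument of Kupka--Smale type; compare \cite{F2,MRR}.

\begin{lem}\label{transv}
There is a neighborhood of $0$ in $T$ in which, for almost all small $U\in\mathcal P$, the equations (\ref{sigma}) for the maps (\ref{model}) have no solution.
\end{lem}

\begin{proof}
Starting from a solution, apply the letters of $w$ one at a time, and likewise those of $w'$. The points visited and the steps between them form a connected graph $\Theta$, with oriented edges labelled by $1,\dots,r$. The $\hat h_i$ are injective, so each vertex has at most one incoming and one outgoing edge with a given label. Hence $\pi_1(\Theta)$ embeds in the free group. Its rank is at least one, and at least two in the case of a pair. Only finitely many graphs occur.

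Fix one of them, with $v$ vertices and $e$ edges. Let $Z_\Theta$ be the set of pairs consisting of $U$ and an injective placement of the vertices near $0$ which satisfy the edge equations. The $1$-jets of the $U_i$ at the vertices can be varied independently. We claim that the edge equations are submersive in the values of the $U_i$. For ordinary $i$ this holds because different $i$-edges have different initial vertices. For special $i$, an edge from $s$ to $s'$ gives the equation $h_i(\psi_i(s))=\psi_i(s')$. The $i$-edges form disjoint segments and circuits, and on a segment the claim is clear. Near $0$ the map $h_i$ has no other periodic point of period at most $e$. So a circuit is a single loop at the point $\psi_i(s)=0$, and there the claim holds because $dh_i(0)-1$ is invertible. Therefore $Z_\Theta$ is a manifold of dimension
$$
\dim\mathcal P+(k-1)(v-e)=\dim\mathcal P+(k-1)(1-\operatorname{rank}\pi_1(\Theta)).
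$$
If the rank is at least two, its projection to $\mathcal P$ has measure zero.

Suppose that the rank is one. Then the derivative of $w$ at the solution is conjugate to a non-zero power of the derivative along the unique simple circuit of $\Theta$. So the latter has a root of unity as an eigenvalue. By A1 this is impossible if the circuit is a special loop. Otherwise the circuit contains an ordinary edge or a maximal segment of edges with the same special label. At the initial vertex of this edge or segment, the corresponding $d\psi_i$ enters the derivative exactly once. It can be varied freely without leaving $Z_\Theta$. Hence the condition on the eigenvalues defines a countable union of subsets of positive codimension in $Z_\Theta$, whose projection again has measure zero.
\end{proof}

\begin{prop}\label{step}
Let $X\in\B_d$ and $b(X)\le e$, where $0\le e\le k-1$. Then there are fields $X'\in\A_{d+1}$, arbitrarily close to $X$, with $b(X')\le e-1$.
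\end{prop}

\begin{proof}
By Lemma~\ref{adm} and semicontinuity we may assume that $X$ is admissible. Fix a defect of $X$. Since $\dim\Sigma\le e$, there are linear coordinates $s=(s',s'')\in\C^e\times\C^{k-1-e}$ such that $0$ is isolated in $\Sigma\cap\{s'=0\}$. Choose a tuple $f$ of $k-1-e$ linear combinations of the equations (\ref{sigma}) which has an isolated zero at the origin of $\{s'=0\}$. Choose a small polydisc $P'\times P''$ such that $0$ is the only zero of $f$ on $\{0\}\times\overline{P''}$, and $f$ has no zero on $\overline{P'}\times\partial P''$. Let $g$ be one more linear combination of the equations. For a tuple $\hat h$ near $(h_i)$, write $\hat f,\hat g,\hat\Sigma$ for the corresponding objects, and put
$$
\Phi(\hat h)=\prod\hat g(z),
$$
the product being taken over the zeros of $\hat f$ in $\{0\}\times P''$, with multiplicities. When $e=k-1$ this is simply $\hat g(0)$. The function $\Phi$ is holomorphic in holomorphic families, and it has three further properties.

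First, $\Phi(\hat h)=0$ if $\hat\Sigma\cap(P'\times P'')$ has a component of dimension at least $e$. Indeed, such a component is proper and finite over $P'$. It therefore maps onto $P'$ and meets $\{0\}\times P''$.

Secondly, $g$ can be chosen so that $\Phi$ is not identically zero on the family (\ref{model}). Take a small $U$ given by Lemma~\ref{transv}. At each of the finitely many zeros of $\hat f$ one of the equations fails, so a generic $\hat g$ vanishes at none of them.

Thirdly, the Taylor series of $\Phi$ in any family is given by a formal function. Over an Artin algebra $(A,\mathfrak m)$, take the determinant of multiplication by $\hat g$ on the finite free $A$-algebra $A[[s'']]/(\hat f)$. If $(s'')^\mu\subset(f)$ and $\mathfrak m^{D+1}=0$, then $(s'')^{\mu(D+1)}\subset(\hat f)$. So the determinant depends only on jets of bounded order of $\hat f$ and $\hat g$, and hence of the $\hat h_i$.

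By Proposition~\ref{transfer}, the holomorphic function $(c,\eps)\mapsto\Phi(h^{c,\eps})$ is not identically zero near the origin. The defects of $X$ form a compact set. We can therefore choose finitely many of them with neighborhoods which cover this set, and which are so small that the corresponding points of $\hat\Sigma$ lie in $P'\times P''$. Take $(c,\eps)$ arbitrarily small and outside the zero sets of the finitely many functions $\Phi$ so obtained.

The field $X_{c,\eps}$ belongs to $\B_{d+1}$, and it is tangent to $H_c$ because $Y_c\ell_c=0$. The projective map $x\mapsto x/\ell_c(x)$ is close to the identity and sends $H_c$ to infinity. It transforms $X_{c,\eps}$, as an element of $\B_{d+1}$, into a field $X'\in\A_{d+1}$ close to $X$. Every defect of $X'$ is close to a defect of $X$. Its preimage under the projective map is tangent to $X_{c,\eps}$, lies in one of the chosen neighborhoods, and has an isomorphic germ (\ref{sigma}). By the first property of $\Phi$, this germ has dimension less than $e$.
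\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
Start from $b(X)\le k-1$ and apply Proposition~\ref{step} repeatedly, using $\A_{d+j}\subset\B_{d+j}$. For each $j=1,\dots,k$ we get fields in $\A_{d+j}$, arbitrarily close to $X$, with $b\le k-1-j$.

An $R$-loop with identity holonomy is a defect with $\dim\Sigma=k-1$, so $j=1$ gives (i). A non-isolated fixed point has a multiplier equal to $1$. Hence, when $b\le0$, the base point of every $R$-loop is an isolated fixed point of its holonomy. Nearby $R$-loops then lie in the same leaf. The set of $R$-loops is compact, so only finitely many leaves contain them. Thus $j=k-1$ gives (ii). For $j=k$ there are no defects. Commuting elements of a free group generate a cyclic subgroup, and (iii) follows.
\end{proof}

Finally we must know that a cycle cannot become contractible under a small perturbation. This is Ilyashenko's theorem on the absence of vanishing cycles \cite{Il}. We include a proof of the form we need.

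\begin{lem}\label{vanish}
Let $X_j\to X$ be polynomial fields of bounded degree. Let $\gamma_j$ be uniformly Lipschitz loops in leaves of $X_j$, converging uniformly to a loop $\gamma$ in a leaf of $X$. If each $\gamma_j$ is contractible in its leaf, then so is $\gamma$.
\end{lem}

\begin{proof}
Lift $\gamma_j$ to a closed loop in the universal cover of its leaf. Take the union of the discs of a fixed small radius, in the time coordinate, centered on this loop, and fill in the holes. We get a relatively compact simply connected domain. Identify it with the unit disc, so that the base point becomes $0$. By the maximum principle, the resulting maps $\phi_j$ from the unit disc to $\C^k$ are uniformly bounded. By the Schwarz lemma, the lifted loops are uniformly Lipschitz for the Poincar\'e metric. After passing to a subsequence, $\phi_j\to\phi$, and $\gamma$ is the image under $\phi$ of a loop in the disc.

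Write $\phi_j'=\theta_j\,X_j(\phi_j)$, with $\theta_j$ holomorphic. Since $X(\phi)\not\equiv0$, the $\theta_j$ converge outside a discrete set, and so everywhere by the maximum principle. Hence $\phi'=\theta\,X(\phi)$ with $\theta$ holomorphic. By uniqueness for differential equations, $\phi$ maps the disc into a single orbit of $X$. Thus $\gamma$ is contractible in its leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Represent the identity cycle by a smooth loop $\gamma$. Let $K$ be a compact neighborhood of $\gamma$ without zeros of $X$, and let $R$ exceed its length. Take $X'\in\A_{d+1}$ very close to $X$, as in Theorem~\ref{scale}(i). If the holonomy of $X'$ along $\gamma$ were the identity, $\gamma$ would lift to a closed loop of $X'$ in $K$, of length at most $R$ and with identity holonomy. By Lemma~\ref{vanish} this loop would be non-contractible, contrary to the choice of $X'$.
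\end{proof}

\end{document}
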